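\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\cov}{\mathbf{Cov}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\large\bf THIRD MOMENT KOLMOGOROV BOUNDS FOR FUNCTIONALS}\\
{\large\bf OF INDEPENDENT RANDOM VARIABLES}
\end{center}
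\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\small\noindent{\bf Abstract}: We prove a Berry--Esseen bound for arbitrary square-integrable functions of independent random variables. It contains the bound of Lachi\`eze-Rey and Peccati (2017), up to a factor $2$, and its two-term refinement due to Shao and Zhang (2025). Unlike these, it gives the rate $n^{-1/2}$ under third moment assumptions, and the Lyapunov rate under moments of order $p\in(2,3)$. It implies a second order Poincar\'e inequality in the Kolmogorov distance with a single cubic term, which for sums is the classical Berry--Esseen inequality. The proof applies Stein's equation a second time, with a random weight. As applications, we obtain the rate $n^{-1/2}$ for the volume of a covering process whose grain volume has a finite third moment, and we improve the known Kolmogorov rates for Poisson functionals with fewer than four moments.\par}

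\section{Introduction}

\subsection{Overview}

Consider a random variable $W=f(X)$ with mean $0$ and variance $1$, where $X=(X_1,\dots,X_n)$ has independent coordinates in a Polish space $E$. Write $N$ for a standard Gaussian variable and $\Phi$ for its distribution function. We wish to bound
\[
d_K(W,N)=\sup_{t\in\R}|\P(W\le t)-\Phi(t)|
\]
in terms of the changes $\Delta_jW$ caused by resampling one coordinate $X_j$.

Chatterjee \cite{Cha08} built from these changes a quadratic expression $T$ with mean $1$. He bounded the Wasserstein distance between $W$ and $N$ by $\|S\|_2+\frac12\sum_j\E|\Delta_jW|^3$, where $S=\E[T|X]-1$. Lachi\`eze-Rey and Peccati introduced a second quadratic expression $T'$. With $S'=\E[T'|X]$, their main result \cite[Theorem 4.2]{LRP} gives
\begin{equation}\label{e:lrp}
d_K(W,N)\le \|S\|_2+\|S'\|_2+\frac14\sum_{j}\|\Delta_jW\|_6^3+\frac{\sqrt{2\pi}}{16}\sum_j\|\Delta_jW\|_3^3 .
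\end{equation}
Related estimates appear in \cite{Dung18,PS}. Shao and Zhang \cite{SZ25}, following their work \cite{SZ19} on exchangeable pairs, removed the two moment terms. This leads to a bound of the form
\begin{equation}\label{e:sz}
d_K(W,N)\le \E|S|+2\,\E|S'|,
\end{equation}
which is the sharpest general result of this type known to us.

Both estimates are linear in the fluctuations of quadratic expressions, and this limits them. For a normalised i.i.d.\ sum, $S=\frac1{2n}\sum_j(X_j^2-1)$. If $X_1$ has three moments but not four, then \eqref{e:lrp} is infinite and \eqref{e:sz} can be almost as large as $n^{-1/3}$, although $d_K(W,N)=O(n^{-1/2})$. The same loss occurs on the Poisson space. The second order Poincar\'e inequalities of \cite{LPS,TY} use fourth moments. Those of Trauthwein \cite{Tra} allow moments of order $p\in(2,4]$, but give the rate $v^{-(p-2)/p}$ for a variance of order $v$. The optimality of this rate is left open in \cite{Tra}.

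Our main result, Theorem \ref{t:main}, removes this loss. It involves two auxiliary random variables that may be chosen freely. Taking both equal to zero gives \eqref{e:sz}. Another choice leads to
\begin{equation}\label{e:head}
d_K(W,N)\le 900\sum_{i,j=1}^n\|\Delta_{i,j}W\|_p\,\|\Delta_iW\|_p\,\|\Delta_jW\|_p^{\,p-2},\qquad 2<p\le3,
\end{equation}
where $\Delta_{i,j}=\Delta_i\Delta_j$ for $i\ne j$ and $\Delta_{j,j}=\Delta_j$ (Theorem \ref{t:second}). No symmetry or locality is required of $f$. When $f$ is additive only the diagonal terms remain, and \eqref{e:head} is the Lyapunov form of the Berry--Esseen theorem.

We give two applications. For covering processes, the rate $n^{-1/2}$ is obtained in \cite[Section 6.2]{LRP} when the radius $R$ of the typical grain satisfies $\E R^{5d}<\infty$ (for the covered volume) or $\E R^{8d}<\infty$ (for the number of isolated grains). We replace the first condition by a third moment for the volume of the grain, and the second by $\E R^{3d}<\infty$. For Poisson functionals we obtain the rate $v^{-(p-2)/2}$, $2<p\le3$, in place of $v^{-(p-2)/p}$.

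Two other results are close to ours. Dung \cite{Dung19} proved bounds under moments of order $2+\delta$ in the \emph{Wasserstein} distance, by pairing differences of $W$ with differences of a quantity analogous to $S$. Our functional $\D_0$ below is of that kind, and the difficulty addressed here is the passage to discontinuous test functions. Janisch \cite{Jan} recently proved the conjectured third moment Kolmogorov bound for sums with a dependency graph. We assume no such structure, and we neither use nor recover his theorem.

The proof uses Chatterjee's covariance identity, the variable $T'$ of \cite{LRP}, and the monotonicity argument of \cite{SZ19}. Repeated use of Stein's equation is a known device for asymptotic expansions \cite{Bar,FL} and for optimal rates on Wiener chaos \cite{NP}. Here we combine it with a truncation in order to lower the moment assumptions. The second application of the equation makes the error \emph{quadratic} in the truncated variables $S$ and $S'$, and Lemma \ref{l:quad} bounds this quadratic error by cubic expressions.

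\subsection{Plan}

Section \ref{s:cov} fixes the notation and collects covariance estimates. Section \ref{s:stein} proves a weighted Stein inequality. The main theorem is in Section \ref{s:main}, and its second order version is in Section \ref{s:second}. Section \ref{s:app} contains the applications. We have not tried to optimise the numerical constants.

\section{Decomposing covariances}\label{s:cov}

\subsection{Difference operators}

Let $X'$ be an independent copy of $X$. For $A\subseteq[n]=\{1,\dots,n\}$, the vector $X^A$ has coordinates $X'_i$ for $i\in A$ and $X_i$ for $i\notin A$. We put $X^j=X^{\{j\}}$. A \emph{functional} is a random variable $U=u(X)$ with $u:E^n\to\R$ measurable. For $j\notin A$ we set
\[
U^j=u(X^j),\qquad \Delta_jU=U-U^j,\qquad \Delta_j^AU=u(X^A)-u(X^{A\cup\{j\}}).
\]
The variables $\Delta_jU$ and $\Delta_j^AU$ have the same law. The \emph{$j$-th swap} is the exchange of $X_j$ and $X_j'$. It preserves the law of $(X,X')$, exchanges $U$ and $U^j$, and changes the signs of $\Delta_jU$ and $\Delta_j^AU$.

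Fix a probability law on the orderings of $[n]$, and let $\kappa_{j,A}$ be the probability that $A$ is the set of predecessors of $j$. Thus $\sum_{A\not\ni j}\kappa_{j,A}=1$. The uniform law gives the weights $\kappa_{j,A}=1/\big(\binom n{|A|}(n-|A|)\big)$ of \cite{Cha08,LRP}. Any other law, for instance a deterministic ordering, is also allowed. For a family $\xi=(\xi_{j,A})$ of random variables we write
\[
\langle\xi\rangle=\frac12\sum_{j=1}^n\sum_{A\not\ni j}\kappa_{j,A}\,\E\,\xi_{j,A}.
\]

\begin{proposition}[See \cite{Cha08}, Lemma 2.3]
Let $U,V$ be functionals. Suppose that both are square-integrable, or that one is bounded and the other integrable. Then
\begin{equation}\label{e:cov}
\cov(U,V)=\langle\Delta_jU\,\Delta_j^AV\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $V=v(X)$. Telescoping along an ordering and averaging over orderings gives $v(X)-v(X')=\sum_j\sum_{A\not\ni j}\kappa_{j,A}\Delta_j^AV$. Multiply by $U$ and take expectations. By the $j$-th swap, $\E[U\Delta_j^AV]=\frac12\E[\Delta_jU\Delta_j^AV]$.
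\end{proof}

\subsection{Some covariance estimates}

Until the end of Section \ref{s:main}, $W=f(X)$ satisfies $\E W=0$ and $\E W^2=1$. Following \cite{Cha08,LRP}, let
\[
T=\frac12\sum_j\sum_{A\not\ni j}\kappa_{j,A}\,\Delta_jW\,\Delta_j^AW,\qquad
T'=\frac12\sum_j\sum_{A\not\ni j}\kappa_{j,A}\,\Delta_jW\,|\Delta_j^AW|,
\]
and put $S=\E[T|X]-1$ and $S'=\E[T'|X]$. Both are integrable. We have $\E S=0$ by \eqref{e:cov}, and $\E S'=0$ by the swaps. For an integrable functional $V$, define
\begin{align*}
\D_0(V)&=\big\langle(1\wedge|\Delta_j^AW|)\,|\Delta_jV|\big\rangle,\\
\D_1(V)&=\big\langle|\Delta_j^AW|\,(1\vee|\Delta_jW|)\,(2\wedge|\Delta_jV|)\big\rangle,
\end{align*}
and $\D(V)=\D_0(V)+\D_1(V)$. These quantities are finite, and vanish when $V$ is constant. If $|V|\le1$, the minimum with $2$ has no effect. Finally, let
\[
L=\sum_{j=1}^n\E\big[(\Delta_jW)^2\one_{\{|\Delta_jW|>1\}}\big].
\]

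\begin{lemma}\label{l:cov}
Let $U,V$ be functionals with $|U|\le1$ and $\E|V|<\infty$.
\begin{itemize}
\item[\rm(a)] If $|\phi(x)-\phi(y)|\le c\,(1\wedge|x-y|)$ for all $x,y$, then $|\cov(V,\phi(W))|\le c\,\D_0(V)$.
\item[\rm(b)] If $h$ is $c$-Lipschitz, then $|\cov(U,h(W))|\le c\,\D_1(U)$.
\item[\rm(c)] $|\E[US']|\le\frac12\D_1(U)$.
\item[\rm(d)] $\D_1(V)\le\D_0(V)+2L$.
\end{itemize}
\end{lemma}

\begin{proof}
Points (a) and (b) follow from \eqref{e:cov}, with $\Delta_j^A$ acting on the function of $W$. For (c), the swaps give
\[
\E[US']=\big\langle U\,\Delta_jW\,|\Delta_j^AW|\big\rangle=\tfrac12\big\langle\Delta_jU\,\Delta_jW\,|\Delta_j^AW|\big\rangle .
\]
For (d), put $a=|\Delta_j^AW|$ and $b=|\Delta_jW|$. If $a\vee b\le1$, the integrand of $\D_1(V)$ is at most that of $\D_0(V)$. Otherwise it is at most $2(a\vee b)^2\le2a^2\one_{\{a>1\}}+2b^2\one_{\{b>1\}}$. It remains to note that $\langle a^2\one_{\{a>1\}}\rangle=\langle b^2\one_{\{b>1\}}\rangle=L/2$.
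\end{proof}

\section{Stein's method with a random weight}\label{s:stein}

Let $g:\R\to\R$ be bounded and absolutely continuous, and let $g'$ be an everywhere defined version of its derivative. We call $\theta:\R\to[-1,1]$ a \emph{control} for $g$ if $\theta$ is non-decreasing and
\[
|g'(x)-g'(y)|\le|\theta(x)-\theta(y)|,\qquad x,y\in\R .
\]
For $U=1$, the next statement is in essence the argument of \cite{SZ19}.

\begin{proposition}\label{p:weight}
Let $\theta$ be a control for $g$, and let $U$ be a functional with $|U|\le1$. Then
\begin{equation}\label{e:weight}
\Big|\E\big[U\{(1+S)g'(W)-Wg(W)\}\big]\Big|\le2\,\E\big[|U|\,\theta(W)S'\big]+(1+\|g\|_\infty)\,\D_1(U).
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
\Delta_j\big(Ug(W)\big)=Ug'(W)\Delta_jW+UR_j+g(W^j)\Delta_jU,\qquad R_j=\int_{W^j}^W\big(g'(x)-g'(W)\big)dx .
\]
Since $\E W=0$, formula \eqref{e:cov} for the pair $(Ug(W),W)$ yields
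\[
\E[UWg(W)]=\E[U(1+S)g'(W)]+\langle UR_j\,\Delta_j^AW\rangle+\langle g(W^j)\,\Delta_jU\,\Delta_j^AW\rangle .
\]
The last term is at most $\|g\|_\infty\D_1(U)$ in absolute value. As $\theta$ is a control, $|R_j|\le\Delta_jW\,(\theta(W)-\theta(W^j))$. We insert this bound and apply the $j$-th swap to the term containing $\theta(W^j)$:
\begin{align*}
|\langle UR_j\,\Delta_j^AW\rangle|
&\le\big\langle(|U|+|U^j|)\,\theta(W)\,\Delta_jW\,|\Delta_j^AW|\big\rangle\\
&=2\,\E\big[|U|\theta(W)S'\big]-\big\langle(|U|-|U^j|)\,\theta(W)\,\Delta_jW\,|\Delta_j^AW|\big\rangle .
\end{align*}
The last bracket is at most $\D_1(U)$ in absolute value.
\end{proof}

For $t\in\R$, let $g_t$ be the bounded solution of Stein's equation
\begin{equation}\label{e:stein}
g_t'(w)-wg_t(w)=\one_{\{w\le t\}}-\Phi(t),
\end{equation}
namely $g_t(w)=\sqrt{2\pi}\,e^{w^2/2}\,\Phi(w\wedge t)(1-\Phi(w\vee t))$. We use \eqref{e:stein} to define $g_t'(t)$. By \cite[Lemma 2.3]{CGS}, $0<g_t\le\sqrt{2\pi}/4<1$ and $w\mapsto wg_t(w)$ is increasing. This continuous function has limits $\Phi(t)-1$ at $-\infty$ and $\Phi(t)$ at $+\infty$. Hence $wg_t(w)=\Phi(t)-\mu_t([w,\infty))$ for some probability measure $\mu_t$. Consequently
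\begin{equation}\label{e:mix1}
g_t'(w)=\one_{\{w\le t\}}-\int\one_{\{w\le s\}}\,\mu_t(ds),
\end{equation}
and a control for $g_t$ is given by
\begin{equation}\label{e:mix2}
\theta_t(w)=1-\one_{\{w\le t\}}-\int\one_{\{w\le s\}}\,\mu_t(ds).
\end{equation}
By \eqref{e:mix1}, $g_t'$ takes its values in $[-m,1-m]$, where $m=\mu_t([t,\infty))$. Therefore
\begin{equation}\label{e:osc}
|g_t'(w)|\le1,\qquad |g_t'(w)-\E g_t'(N)|\le1 .
\end{equation}
Since $g_t'$ and $\theta_t$ are built from indicators of half-lines, Stein's equation can be applied to them in turn.

\begin{corollary}\label{c:twice}
For a functional $U$ with $|U|\le1$, put
\[
K(U)=\E\big[|U|(|S|+2|S'|)\big]+2\,\D_1(U).
\]
Then, for every $t\in\R$ and $\phi\in\{g_t',\theta_t\}$,
\[
\big|\E\big[U(\phi(W)-\E\phi(N))\big]\big|\le2K(U).
\]
\end{corollary}

\begin{proof}
By \eqref{e:stein}, \eqref{e:osc} and Proposition \ref{p:weight} applied to $g_s$, we have
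\[
\big|\E[U(\one_{\{W\le s\}}-\Phi(s))]\big|\le K(U),\qquad s\in\R .
\]
By \eqref{e:mix1} and \eqref{e:mix2}, $\phi(w)-\E\phi(N)$ is the integral of $s\mapsto\one_{\{w\le s\}}-\Phi(s)$ against a signed measure of total variation at most $2$.
\end{proof}

\section{Improved Berry--Esseen bounds in the Kolmogorov distance}\label{s:main}

We can now state the main result.

\begin{theorem}\label{t:main}
Let $W=f(X)$ satisfy $\E W=0$ and $\E W^2=1$.
\begin{itemize}
\item[\rm(i)] For all functionals $U,U'$ with values in $[-1,1]$,
\begin{equation}\label{e:main1}
\begin{split}
d_K(W,N)\le{}&\E\big|\E[S-U|W]\big|+2\,\E\big|\E[S'-U'|W]\big|\\
&+2|\E U'|+2K(U)+4K(U').
\end{split}
\end{equation}
\item[\rm(ii)] For all centred integrable functionals $V,V'$,
\begin{equation}\label{e:main2}
d_K(W,N)\le150\,\Big(\E|S-V|+2\,\E|S'-V'|+\D(V)+\D(V')\Big).
\end{equation}
\item[\rm(iii)] In particular,
\begin{equation}\label{e:main3}
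d_K(W,N)\le150\sum_{j=1}^n\sum_{A\not\ni j}\kappa_{j,A}\,\E\Big[(1\wedge|\Delta_j^AW|)\big(|\Delta_jS|+|\Delta_jS'|\big)\Big]+600\,L .
\end{equation}
\end{itemize}
\end{theorem}

To pass from (i) to (ii) we shall truncate $V$ and $V'$. Let
\[
\tau(x)=(-1)\vee(x\wedge1),\qquad \psi(x)=x\tau(x)=x^2\wedge|x| .
\]
The function $\psi$ is $2$-Lipschitz, $|x-\tau(x)|\le\psi(x)$, and $\D_1(\tau(V))\le\D_1(V)$. Moreover,
\begin{equation}\label{e:young}
|\tau(x)y|\le\tfrac18\psi(x)+2\psi(y),\qquad |\tau(x)y|+|\tau(y)x|\le\psi(x)+\psi(y).
\end{equation}
The first inequality is clear if $|y|>1$, and otherwise follows from $ab\le a^2/8+2b^2$ and $\tau^2\le\psi$. The second says that $(\tau(|x|)-\tau(|y|))(|x|-|y|)\ge0$.

\begin{lemma}\label{l:quad}
Let $V,V'$ be centred integrable functionals. Put $\eps=\E|S-V|$, $\eps'=\E|S'-V'|$, $q=\E\psi(V)$ and $q'=\E\psi(V')$. Then
\[
q'\le\eps'+\tfrac12\D_1(V'),\qquad q\le8\eps+32\eps'+20\,\D(V)+16\,\D(V').
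\]
\end{lemma}

\begin{proof}
We have $q'\le\eps'+\E[\tau(V')S']$, so the first bound follows from Lemma \ref{l:cov}(c).

For the second, we use Proposition \ref{p:weight} with $g=\arctan$. Let
\[
\rho(w)=g'(w)=\frac1{1+w^2},\qquad\theta(w)=\mathrm{sign}(w)(1-\rho(w)),\qquad h(w)=wg(w)-\rho(w).
\]
Since $\theta'=|\rho'|\le1$, the function $\theta$ is a control for $g$. Lemma \ref{l:cov}(a) applies to $\rho$ with $c=1$ and to $\theta$ with $c=2$. The derivative $h'$ is odd and positive on $(0,\infty)$, and $h''(w)=4(1-w^2)/(1+w^2)^3$. Thus $|h'|\le h'(1)=1+\pi/4<2$. The expression between braces in \eqref{e:weight} now equals $S\rho(W)-h(W)$.

First take the weight $1$ in \eqref{e:weight}. As $V$ and $V'$ are centred, Lemma \ref{l:cov}(a) gives
\begin{equation}\label{e:h}
|\E h(W)|\le|\E[S\rho(W)]|+2\,\E[\theta(W)S']\le\eps+\D_0(V)+2\eps'+4\D_0(V').
\end{equation}
Next take the weight $U=\tau(V)$. Since $\psi(V)=UV$ and $1+\pi/2<3$,
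\[
\E[\psi(V)\rho(W)]\le\eps+\E[US\rho(W)]\le\eps+\E[Uh(W)]+2\,\E|US'|+3\D_1(V).
\]
By Lemma \ref{l:cov}(b), $\E[Uh(W)]\le2\D_1(V)+|\E h(W)|$. By \eqref{e:young}, $2\,\E|US'|\le2\eps'+q/4+4q'$. Together with \eqref{e:h}, this shows that
\begin{equation}\label{e:up}
\E[\psi(V)\rho(W)]\le\frac q4+4q'+2\eps+4\eps'+5\D_1(V)+\D_0(V)+4\D_0(V').
\end{equation}

It remains to remove the factor $\rho(W)$. By Jensen's inequality, $\E\rho(W)\ge1/(1+\E W^2)=1/2$. Lemma \ref{l:cov}(a), applied to the functional $\psi(V)$, therefore gives
\begin{equation}\label{e:down}
\E[\psi(V)\rho(W)]\ge\frac q2-2\D_0(V).
\end{equation}
As $q\le\E|V|<\infty$, we may combine \eqref{e:up}, \eqref{e:down} and the bound on $q'$ to get
\[
\frac q4\le2\eps+8\eps'+5\D_1(V)+3\D_0(V)+2\D_1(V')+4\D_0(V').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Fix $t$. By \eqref{e:stein} and Proposition \ref{p:weight} with the weight $1$,
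\[
|\P(W\le t)-\Phi(t)|\le|\E[Sg_t'(W)]|+2\,\E[S'\theta_t(W)].
\]
Since $\E S=0$, we may replace $g_t'(W)$ by $g_t'(W)-\E g_t'(N)$. Writing $S=(S-U)+U$ and using \eqref{e:osc} and Corollary \ref{c:twice}, we obtain
\[
|\E[Sg_t'(W)]|\le\E\big|\E[S-U|W]\big|+2K(U).
\]
Similarly, since $|\theta_t|\le1$,
\begin{align*}
\E[S'\theta_t(W)]&=\E[(S'-U')\theta_t(W)]+\E[U'(\theta_t(W)-\E\theta_t(N))]+\E U'\,\E\theta_t(N)\\
&\le\E\big|\E[S'-U'|W]\big|+2K(U')+|\E U'| .
\end{align*}
This proves \eqref{e:main1}.

(ii) Take $U=\tau(V)$ and $U'=\tau(V')$ in \eqref{e:main1}, and use the notation of Lemma \ref{l:quad}. We have $\E|V-U|\le q$ and $|\E U'|\le\E|V'-U'|\le q'$. So the first three terms of \eqref{e:main1} add up to at most $\eps+2\eps'+q+4q'$. By the second inequality in \eqref{e:young},
\[
\E\big[(|U|+2|U'|)(|V|+2|V'|)\big]=q+4q'+2\,\E\big[|UV'|+|U'V|\big]\le3q+6q' .
\]
Since $|U|+2|U'|\le3$, it follows that
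\[
2K(U)+4K(U')\le6(\eps+2\eps')+6q+12q'+4\D(V)+8\D(V').
\]
Adding these bounds and applying Lemma \ref{l:quad},
\begin{align*}
d_K(W,N)&\le7\eps+14\eps'+7q+16q'+4\D(V)+8\D(V')\\
&\le63\eps+254\eps'+144\,\D(V)+128\,\D(V'),
\end{align*}
which implies \eqref{e:main2}.

(iii) Take $V=S$ and $V'=S'$. By Lemma \ref{l:cov}(d), the right-hand side of \eqref{e:main2} is at most $300(\D_0(S)+\D_0(S'))+600L$, which is the right-hand side of \eqref{e:main3}.
\end{proof}

\begin{remark}
With $U=U'=0$, inequality \eqref{e:main1} gives \eqref{e:sz}, even with $S$ and $S'$ further conditioned on $W$. In turn, \eqref{e:sz} is at most twice the sum of the first two terms of \eqref{e:lrp}, and these terms are common to both bounds in \cite[Theorem 4.2]{LRP}. Theorem \ref{t:main} therefore yields every rate that those results yield. The next example shows that it can be better by a power of $n$.
\end{remark}

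\begin{example}
Let $W=n^{-1/2}\sum_jX_j$, where the $X_j$ are i.i.d.\ with mean $0$ and variance $1$. Suppose that $\P(|X_1|>x)\sim cx^{-\alpha}$ for some $c>0$ and $3<\alpha<4$. Then
\[
S=\frac1{2n}\sum_j(X_j^2-1),\qquad S'=\frac1{2n}\sum_jk(X_j),\qquad k(x)=\E\big[(x-X_1)|x-X_1|\big].
\]
The bound \eqref{e:lrp} is infinite. The variable $n^{1-2/\alpha}S$ converges in law to a non-degenerate stable variable of index $\alpha/2$. Hence the right-hand side of \eqref{e:sz} is at least of order $n^{2/\alpha-1}$, and this exponent tends to $-1/3$ as $\alpha\downarrow3$. On the other hand $|k(x)|\le x^2+1$, so that $|\Delta_jS|+|\Delta_jS'|\le(1+X_j^2+(X_j')^2)/n$. Also $L\le\sum_j\E|\Delta_jW|^3$. The right-hand side of \eqref{e:main3} is thus at most an absolute constant times $n^{-1/2}\,\E|X_1|^3$.
\end{example}

\section{Second order differences and symmetric functions}\label{s:second}

We now bound \eqref{e:main3} by quantities that involve only $f$. Let $\tilde X$ be a third independent copy of $X$. As in \cite{LRP}, a \emph{recombination} is a vector $Z$ obtained by choosing deterministically, for each $k$, one of $X_k,X_k',\tilde X_k$ as its $k$-th coordinate. Let $Z^i$ be $Z$ with its $i$-th coordinate replaced by $X_i'$, and set
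\[
\Delta_if(Z)=f(Z)-f(Z^i),\qquad\Delta_{i,j}f(Z)=\Delta_if(Z)-\Delta_if(Z^j)\quad(i\ne j),\qquad\Delta_{j,j}=\Delta_j .
\]
Each of these variables either vanishes identically or has the same law as for $Z=X$. For a random variable $F$ with finite positive variance, we write $\widehat F=(F-\E F)/\sqrt{\var F}$.

\begin{theorem}\label{t:second}
Let $W=f(X)$ have variance $\sigma^2\in(0,\infty)$. Define
\begin{align*}
M_{j,j}&=\E\big[(\Delta_jf(X))^2\,(\sigma\wedge|\Delta_jf(X)|)\big],\\
M_{i,j}&=\sup_{(Y,Z,Z')}\E\big[|\Delta_{i,j}f(Y)|\,|\Delta_if(Z)|\,(\sigma\wedge|\Delta_jf(Z')|)\big],\qquad i\ne j,
\end{align*}
where the supremum is over recombinations. Then, for every $p\in(2,3]$,
\begin{align}
d_K(\widehat W,N)&\le\frac{900}{\sigma^3}\sum_{i,j=1}^nM_{i,j}\label{e:second}\\
&\le\frac{900}{\sigma^p}\sum_{i,j=1}^n\|\Delta_{i,j}f(X)\|_p\,\|\Delta_if(X)\|_p\,\|\Delta_jf(X)\|_p^{\,p-2}.\label{e:secondp}
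\end{align}
In particular, if the $X_i$ are identically distributed and $f$ is symmetric,
\begin{equation}\label{e:sym}
d_K(\widehat W,N)\le\frac{900}{\sigma^3}\big(nM_{1,1}+n^2M_{1,2}\big).
\end{equation}
\end{theorem}

\begin{remark}
For sums, $M_{i,j}=0$ when $i\ne j$, and \eqref{e:second} is the classical Berry--Esseen inequality with truncated moments, up to the constant. Sums of Rademacher variables show that its order cannot be improved. Inequality \eqref{e:sym} is the counterpart of \cite[Theorem 5.1]{LRP}. That result involves products of four differences, interactions among three points, and a mixed moment containing $f(X)$ itself, none of which appears in \eqref{e:sym}. We do not claim that \eqref{e:sym} is the smaller of the two bounds for every $f$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:second}]
Inequality \eqref{e:secondp} follows from $\sigma\wedge x\le\sigma^{3-p}x^{p-2}$ and H\"older's inequality with exponents $p$, $p$, $p/(p-2)$. Inequality \eqref{e:sym} is immediate from \eqref{e:second}. To prove \eqref{e:second}, we may assume that $\E W=0$ and $\sigma=1$. Clearly $L\le\sum_jM_{j,j}$. By \eqref{e:main3}, it suffices to show that
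\begin{equation}\label{e:goal}
\D_0(S)\le\frac12\sum_{i,j}M_{i,j},\qquad\D_0(S')\le\frac12\sum_{i,j}M_{i,j}.
\end{equation}

For $x\in E^n$ and $B\subseteq[n]$, let $x^{[B]}$ be $x$ with $x_k$ replaced by $\tilde X_k$ for all $k\in B$. For $i\notin B$, put
\[
d_{i,B}(x)=f(x^{[B]})-f(x^{[B\cup\{i\}]}),\qquad H_{i,B}(x)=d_{i,\emptyset}(x)\,\chi(d_{i,B}(x)),
\]
where $\chi(y)=y$ or $\chi(y)=|y|$. According to this choice, $S+1$ or $S'$ is the value at $x=X$ of the function $x\mapsto\frac12\sum_i\sum_{B\not\ni i}\kappa_{i,B}\,\E H_{i,B}(x)$. Since the weights $\kappa$ sum to one for each index, \eqref{e:goal} follows once we prove that, for $i\notin B$ and $j\notin A$,
\begin{equation}\label{e:goal2}
\E\big[(1\wedge|\Delta_j^AW|)\,|H_{i,B}(X)-H_{i,B}(X^j)|\big]\le2M_{i,j}.
\end{equation}

Suppose that $i\ne j$. Then
\begin{align*}
|H_{i,B}(X)-H_{i,B}(X^j)|\le{}&|d_{i,\emptyset}(X)-d_{i,\emptyset}(X^j)|\,|d_{i,B}(X)|\\
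&+|d_{i,B}(X)-d_{i,B}(X^j)|\,|d_{i,\emptyset}(X^j)| .
\end{align*}
Exchange $X_i'$ and $\tilde X_i$, which preserves the law of $(X,X',\tilde X)$. The right-hand side becomes
\[
|\Delta_{i,j}f(X)|\,|\Delta_if(X^{[B]})|+\one_{\{j\notin B\}}\,|\Delta_{i,j}f(X^{[B]})|\,|\Delta_if(X^j)|,
\]
while $\Delta_j^AW=\Delta_jf(X^A)$ becomes $\Delta_jf(Z')$ for some recombination $Z'$. This proves \eqref{e:goal2} in this case.

Suppose that $i=j$, and bound the difference by $|H_{j,B}(X)|+|H_{j,B}(X^j)|$. Each of the two resulting terms has the form $\E[(1\wedge\xi_1)\xi_2\xi_3]$, where $\xi_1,\xi_2,\xi_3$ all have the law of $\xi=|\Delta_jW|$. Integrating the inequality
\[
\P(\xi_1>r,\ \xi_2>s,\ \xi_3>t)\le\P(\xi>r\vee s\vee t)
\]
over $(0,1)\times(0,\infty)^2$ gives $\E[(1\wedge\xi_1)\xi_2\xi_3]\le\E[(1\wedge\xi)\xi^2]=M_{j,j}$. So \eqref{e:goal2} holds again.
\end{proof}

\section{Applications}\label{s:app}

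\subsection{Covering processes}

Let $\Lambda_n=[0,n^{1/d}]^d$. Take i.i.d.\ uniform points $C_1,\dots,C_n$ in $\Lambda_n$ (the germs). Independently, take i.i.d.\ random compact sets $K_1,\dots,K_n$ in $\R^d$ (the grains), whose law does not depend on $n$. The \emph{particles} are $X_i=C_i+K_i$, each carrying its germ and grain as labels. Put $R=\sup\{\|x\|:x\in K_1\}$. We consider the covered volume and the number of isolated particles,
\[
f_V(X)=\Vol\Big(\Lambda_n\cap\bigcup_iX_i\Big),\qquad f_I(X)=\#\{i:X_i\cap X_k\cap\Lambda_n=\emptyset\text{ for all }k\ne i\}.
\]
The rate $n^{-1/2}$ was obtained by Goldstein and Penrose \cite{GP} for balls of fixed radius, and in \cite[Section 6.2]{LRP} under the conditions $\E R^{5d}<\infty$ for $f_V$ and $\E R^{8d}<\infty$ for $f_I$. Below, $C$ denotes finite constants that do not depend on $n$.

\begin{theorem}
\begin{itemize}
\item[\rm(a)] Suppose that $0<\E[\Vol(K_1)^p]<\infty$ for some $p\in(2,3]$. Then $\liminf_n n^{-1}\var f_V(X)>0$ and, for all large $n$,
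\[
d_K\big(\widehat{f_V(X)},N\big)\le Cn^{-(p-2)/2}.
\]
\item[\rm(b)] Suppose that $\E R^{3d}<\infty$ and $\sigma_I^2=\var f_I(X)>0$. Then
\[
d_K\big(\widehat{f_I(X)},N\big)\le Cn\,\sigma_I^{-3}.
\]
This is $O(n^{-1/2})$ when $\sigma_I^2$ is of order $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal P_i=\{X_i,X_i',\tilde X_i\}$, and let $Y,Z$ be recombinations. Since $\Delta_{1,2}f(Y)=0$ when $Y_1$ is $X_1'$ or $Y_2$ is $X_2'$, we exclude these cases.

(a) Let $\sigma^2=\var f_V(X)$, and let $v_i$ be the sum of the volumes of the three particles in $\mathcal P_i$. Then $|\Delta_if_V(Z)|\le v_i$, so that $M_{1,1}\le\sigma^{3-p}\,\E v_1^p$. From
\begin{equation}\label{e:vac}
n-f_V(X)=\int_{\Lambda_n}\prod_i\big(1-\one_{X_i}(x)\big)\,dx
\end{equation}
we see that $|\Delta_{1,2}f_V(Y)|$ is at most the sum of $\Vol(P\cap Q)$ over $P\in\{Y_1,X_1'\}$ and $Q\in\{Y_2,X_2'\}$. Given the grains, each of these four volumes has expectation at most $v_1v_2/n$. Hence $M_{1,2}\le4n^{-1}(\E v_1^2)^2$, and \eqref{e:sym} gives the bound $Cn(\sigma^{-p}+\sigma^{-3})$.

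It remains to bound $\sigma^2$ from below. Let $m=\E\Vol(K_1)$ and $\pi(x)=\P(x\in X_1)\le m/n$. Put $e_i(x)=\one_{X_i}(x)-\pi(x)$ and $c_n(x,y)=\E[e_1(x)e_1(y)]$. Expanding $\prod_i(1-\pi(x)-e_i(x))$ in \eqref{e:vac} gives the Hoeffding decomposition of $n-f_V(X)$, whose terms are orthogonal. Those of order two are $\int_{\Lambda_n}(1-\pi)^{n-2}e_ie_j\,dx$ for $i<j$. Thus, for $n>m$,
\[
\sigma^2\ge\binom n2\Big(1-\frac mn\Big)^{2n}\int_{\Lambda_n}\int_{\Lambda_n}c_n(x,y)^2\,dx\,dy .
\]
Substitute $x=n^{1/d}u$ and $y=x+z$. For fixed $u\in(0,1)^d$ and $z\in\R^d$, the sets $x-\Lambda_n$ increase to $\R^d$. So $y\in\Lambda_n$ for large $n$, and
\[
n\,c_n(x,y)=\E\Vol\big(K_1\cap(K_1-z)\cap(x-\Lambda_n)\big)-n\pi(x)\pi(y)
\]
converges to $\gamma(z)=\E\Vol(K_1\cap(K_1-z))$. By Fatou's lemma,
\[
\liminf_n\frac{\sigma^2}n\ge\frac12e^{-2m}\int\gamma(z)^2\,dz .
\]
This is positive, because $\int\gamma(z)\,dz=\E[\Vol(K_1)^2]>0$.

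(b) For two distinct particles among the $3n$ available ones, write $P\sim Q$ if they intersect. Let $\deg P=\#\{Q:Q\sim P\}$, and let $w(P)=1+R(P)^d$, where $R(P)$ is the radius of the grain of $P$. By assumption $\E w(P)^3<\infty$. For distinct $P,H,Q$, conditionally on the grains,
\begin{equation}\label{e:edges}
\P(P\sim Q)\le\frac Cn\,w(P)w(Q),\qquad\P(P\sim H\sim Q)\le\frac C{n^2}\,w(P)w(H)^2w(Q).
\end{equation}
Adding $P$ to a configuration changes $f_I$ by at most $1+\deg P$. Therefore
\[
|\Delta_if_I(Z)|\le N_i:=\sum_{P\in\mathcal P_i}(1+\deg P).
\]
Now consider the mixed second difference of $f_I$ for the addition of $P$ and $Q$. Each of $P$ and $Q$ contributes at most $\one_{\{P\sim Q\}}$ to it, and any other particle $H$ contributes at most $\one_{\{P\sim H\sim Q\}}$. Since $\Delta_{1,2}f_I(Y)$ is a signed sum of four such differences,
\[
|\Delta_{1,2}f_I(Y)|\le\sum_{P\in\mathcal P_1}\sum_{Q\in\mathcal P_2}\Big(2\cdot\one_{\{P\sim Q\}}+\sum_{H\ne P,Q}\one_{\{P\sim H\sim Q\}}\Big).
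\]

Condition on the particles in $\mathcal P_1\cup\mathcal P_2$ and on at most one further particle. For $P\in\mathcal P_1\cup\mathcal P_2$, $\deg P$ is then at most $6$ plus a binomial variable of mean at most $Cw(P)$. So, for $i=1,2$, the conditional $L^3$ norm of $N_i$ is at most $Cw_i$, where $w_i=\sum_{P\in\mathcal P_i}w(P)$. This gives $M_{1,1}\le C$. With the conditional Cauchy--Schwarz inequality and \eqref{e:edges}, it also gives
\[
M_{1,2}\le C\sum_{P\in\mathcal P_1}\sum_{Q\in\mathcal P_2}\E\Big[w_1w_2\,w(P)w(Q)\Big(\frac1n+\frac1{n^2}\sum_{H\ne P,Q}w(H)^2\Big)\Big]\le\frac Cn .
\]
The last step holds because the weights are independent and none occurs with a power larger than $3$. We conclude by \eqref{e:sym}.
\end{proof}

\subsection{Poisson functionals}

Let $\eta$ be a Poisson process on $E$ with $\sigma$-finite intensity $\lambda$. For a measurable function $F$ of a configuration, let $D_xF(\eta)=F(\eta+\delta_x)-F(\eta)$ and $D^2_{x,y}=D_xD_y$.

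\begin{theorem}\label{t:poisson}
Suppose that $F(\eta)$ has variance $\sigma^2\in(0,\infty)$, and let $p\in(2,3]$. Put $a_x=\|D_xF(\eta)\|_p$ and $b_{x,y}=\|D^2_{x,y}F(\eta)\|_p$. Then
\begin{equation}\label{e:poisson}
\begin{split}
d_K\big(\widehat{F(\eta)},N\big)\le\frac{3600}{\sigma^p}\bigg(&\int a_x^p\,\lambda(dx)\\
&+\iint b_{x,y}(a_x+b_{x,y})(a_y+b_{x,y})^{p-2}\,\lambda(dx)\lambda(dy)\bigg).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Call the two integrals $I$ and $J$. We may assume that they are finite, and then $\iint b_{x,y}^p\,\lambda(dx)\lambda(dy)<\infty$. We shall use three times the fact that $d_K(\cdot,N)$ is lower semicontinuous under convergence in law.

\emph{Step 1: $\lambda$ finite and $F$ bounded.} Add an isolated point $\partial$ to $E$. For $n>\lambda(E)$, let the $X_i$ be i.i.d.\ with law $\lambda/n+(1-\lambda(E)/n)\delta_\partial$, and let $f(X)=F(\sum_{i:X_i\ne\partial}\delta_{X_i})$. For fixed $k$, the configuration formed by $n-k$ of the $X_i$ converges to $\eta$ in total variation. Hence $\sigma_n^2:=\var f(X)\to\sigma^2$, and $\widehat{f(X)}\to\widehat{F(\eta)}$ in law. Moreover, the norms $a_x$ and $b_{x,y}$ computed for such a configuration converge uniformly to those for $\eta$. It follows that
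\[
n\,\sigma_n^{p-3}M_{1,1}\le n\,\E|\Delta_1f(X)|^p\longrightarrow2I .
\]

Fix recombinations $Y,Z,Z'$. For $\Delta_{1,2}f(Y)$ to be non-zero, one of $Y_1,X_1'$ and one of $Y_2,X_2'$ must lie in $E$. The probability that three or more of the six variables with index $1$ or $2$ lie in $E$ is $O(n^{-3})$. Outside this event, there are at most four choices for the two variables lying in $E$. For each choice, their values $(x,y)$ are distributed according to a measure bounded by $n^{-2}\lambda(dx)\lambda(dy)$, and
\begin{gather*}
|\Delta_{1,2}f(Y)|\le|D^2_{x,y}F(\xi)|,\qquad|\Delta_1f(Z)|\le|D_xF(\xi')|+|D^2_{x,y}F(\xi')|,\\
|\Delta_2f(Z')|\le|D_yF(\xi'')|+|D^2_{x,y}F(\xi'')| .
\end{gather*}
Here $\xi,\xi',\xi''$ are the configurations formed by the last $n-2$ coordinates of $Y,Z,Z'$. They are independent of the six variables. H\"older's inequality for fixed $(x,y)$ gives a bound that does not depend on the recombinations, and shows that
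\[
\limsup_n\,n^2\sigma_n^{p-3}M_{1,2}\le4J .
\]
Now \eqref{e:poisson} follows from \eqref{e:sym}.

\emph{Step 2: $\lambda$ finite.} Apply Step 1 to $F_k=(-k)\vee(F\wedge k)$. Then $F_k(\eta)\to F(\eta)$ in $L^2$, and the differences of $F_k$ converge pointwise to those of $F$. They satisfy $|D_xF_k|\le|D_xF|$ and $|D^2_{x,y}F_k|\le2|D_xF|+|D^2_{x,y}F|$. Since $(a_x+a_y+b_{x,y})^p$ is $\lambda\otimes\lambda$-integrable, the two integrals for $F_k$ tend to $I$ and $J$ by dominated convergence.

\emph{Step 3: the general case.} Take sets $B_k\uparrow E$ of finite measure, and let $F_k=\E[F(\eta)\,|\,\eta|_{B_k}]$, computed by integrating out $\eta|_{E\setminus B_k}$. By martingale convergence, $F_k\to F(\eta)$ in $L^2$. For almost all $x,y\in B_k$, the variables $D_xF_k$ and $D^2_{x,y}F_k$ are the conditional expectations of $D_xF(\eta)$ and $D^2_{x,y}F(\eta)$ given $\eta|_{B_k}$. Their $L^p$ norms are therefore at most $a_x$ and $b_{x,y}$. Apply Step 2 to $F_k$ on $B_k$ and let $k\to\infty$.
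\end{proof}

\begin{remark}
Consider a family of functionals indexed by $v\to\infty$, with $\lambda(E)=O(v)$ and $\sigma^2\ge cv$ for some $c>0$. Suppose that $a_x$, $b_{x,y}$ and $\int b_{x,y}\,\lambda(dy)$ are uniformly bounded. Then \eqref{e:poisson} gives the rate $v^{-(p-2)/2}$, whereas the Kolmogorov bound of \cite{Tra} gives $v^{-(p-2)/p}$ from the same moments. The latter rate is thus not optimal under these assumptions. For $p=3$, Theorem \ref{t:poisson} replaces $v^{-1/3}$ by $v^{-1/2}$, and a Poisson variable of mean $v$ shows that this cannot be improved.
\end{remark}

\end{document}
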